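# Synthetic Controls during a Pandemic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic controls were widely used to evaluate Covid-19 policies, but their theory rests mainly on linear models, and epidemics are nonlinear. Callaway and Li (2023) left open when the method is compatible with an epidemic model. We answer this question for the stochastic SIRD model with unobserved location and time effects in both transmission and reporting, where difference-in-differences and unconfoundedness fail. Suppose that no donor's epidemic grows twice as fast as the treated location's. Then the error of every synthetic control is bounded, up to lower-order factors, by its pre-treatment misfit plus noise, multiplied by the cube of the epidemic's remaining growth. At fixed horizons, a good fit is therefore enough. Over a whole wave in a population of size $N$, the method needs about $N^{4/5}$ active infections at adoption, or $N^{2/3}$ if transmission and reporting rates are common across locations. Both exponents are sharp, even when the donor pool contains an exact copy of the treated location. The factor of two is also sharp, and the result fails if weights can be negative.

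## 1 Introduction

When one state or country adopts a policy during an epidemic, a common way to estimate the effect is to find a weighted average of untreated locations that tracks its case counts before adoption. This synthetic control then stands in for the cases that would have occurred without the policy. Examples include Cho (2020), Mitze et al. (2020), and Friedson et al. (2021). The evidence offered for the counterfactual is the quality of the pre-treatment fit.

Epidemic models give reason to doubt this evidence. An average of epidemic curves is not generally an epidemic curve, and small early differences grow exponentially. Callaway and Li (2023) showed that difference-in-differences is incompatible with the stochastic SIRD model, while unconfoundedness given the state of the epidemic is compatible with it. They noted that unconfoundedness also fails once transmission rates contain a location fixed effect. Their paper ends by raising two further problems: incomplete testing, and the conditions under which synthetic controls are compatible with such models.

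This paper solves the second problem and allows for a multiplicative form of the first. Transmission and reporting each have an unknown location effect and an unknown time effect. The researcher sees only reported cases. Selection into treatment is unrestricted.

Our main result is that pre-treatment fit controls the error of a synthetic control in this model. The reason differs from the one in linear models, where very different donors can average to the treated unit. In an SIRD model, nonnegative weights can fit the treated location only if they concentrate on donors that individually resemble it. The fit thus bounds the weighted *variance* of the donors' latent characteristics as well as their mean, and this controls the nonlinearity.

The bound is linear in the misfit, with a multiplier that grows with the horizon. Let $K$ be the number of active infections at adoption and $N$ the population. With a fit as good as sampling noise allows, the error over a full wave is at most $N^{3+o(1)}K^{-5/2}$. This is negligible relative to $N$ once $K$ exceeds $N^{4/5}$. The threshold falls to $N^{2/3}$ if there are no location effects, or if each donor that receives weight fits well by itself.

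We then show that these conclusions cannot be improved. The least squares synthetic control attains both error rates, and it is inconsistent below the thresholds even when a perfect donor is available. The theorem also needs a restriction on the donor pool: growth rates must stay below twice that of the treated location. If donors can grow at just over twice the rate, a synthetic control can fit as well as noise allows and still miss almost all of the counterfactual cases.

### Related Work

Abadie and Gardeazabal (2003) introduced synthetic controls. Abadie, Diamond, and Hainmueller (2010) justified them under linear factor and autoregressive models. Shi et al. (2022) derive linearity from a finer model of individuals, Bellot and van der Schaar (2021) give a justification for linear dynamical systems, and Arkhangelsky and Hirshberg (2023) allow selection on unobservables and past outcomes.

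The closest results for nonlinear outcomes build closeness of donors into the estimator. Tian (2023) treats monotone transformations of a linear factor model using only nearest neighbors, with the number of pre-treatment periods and the donor pool both growing. Zhang (2026) matches on long histories in weakly dependent dynamic models, assuming that those histories reveal latent types. Abadie and L'Hour (2021) and Kellogg et al. (2021) modify the weights to reduce interpolation bias. We analyze the unmodified method, use a fixed number of pre-treatment periods, and derive closeness of donors from the dynamics. We know of no earlier bound of this kind for an epidemic model. Feng and Bilinski (2024) study the corresponding compatibility question for difference-in-differences.

Three ideas come from elsewhere. First, Baek et al. (2020) show that an unknown reporting rate acts like an unknown population size, and that unbiased estimation of that size needs order $N^{2/3}$ infections. Second, the principle that finitely many moments can stably determine a nonnegative measure is central to super-resolution (de Castro and Gamboa, 2012; Eftekhari et al., 2018). Those proofs use Chebyshev systems, whereas we work directly with the epidemic recursion. Third, our lower bound exploits the tendency of synthetic controls to fit noise, which Cummins et al. (2023) document.

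## 2 Motivating Examples

This section is informal. Suppose that a small share $\epsilon=K/N$ of the population is infected. Over a few periods, reported cases look like an exponential curve, with corrections of relative size $\epsilon,\epsilon^2,\dots$ that come from the depletion of susceptibles. Sampling noise has relative size $K^{-1/2}$.

First, take a donor with twice the treated location's prevalence and half its reporting rate. The two reported curves differ by a relative amount of order $\epsilon$. Over the full wave, however, the donor reports about half as many cases. Noise hides the discrepancy until $\epsilon$ exceeds $K^{-1/2}$, that is, until $K$ exceeds $N^{2/3}$.

Second, average two donors whose prevalences are $1/2$ and $3/2$ times the treated location's, and whose reporting rates are $2$ and $2/3$ times its rate. Now the corrections of order $\epsilon$ cancel as well. The average overstates the full wave by about a third, and noise hides the discrepancy until $\epsilon^2$ exceeds $K^{-1/2}$, that is, until $K$ exceeds $N^{4/5}$.

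One might expect further donors to push the discrepancy to any order. But the term of order $\epsilon^2$ is a variance, which nonnegative weights cannot cancel. The remaining danger comes from donors with other growth rates. If cases grow like $m^t$, the first correction grows like $m^{2t}$, so a small weight on a donor that grows twice as fast can imitate it. We show that slower donors cannot do this, whatever the path of the time effects.

## 3 A Stochastic SIRD Model with Fixed Effects

**Notation:** There are locations $l=0,\dots,J$ and periods $t=0,\dots,T$. Location $0$ is treated from period $T_0+1$ on, and the others are untreated donors. Period $0$ is the start of the fitting window, which need not be the start of the epidemic. All variables are untreated potential outcomes. Location $l$ has population $N_l$, with $S_{lt}$ susceptible and $I_{lt}$ infected. It has $X_{lt}$ new infections and $Y_{lt}$ new reported cases. The researcher observes $Y_{lt}$ for the donors, and $Y_{0t}$ for $t\le T_0$.

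The model is

$$
\begin{aligned}
X_{lt}&=b_l\theta_t\,S_{lt}I_{lt}/N_l+\xi^X_{lt}, & S_{l,t+1}&=S_{lt}-X_{lt},\\
Y_{lt}&=\rho_l\pi_t\,X_{lt}+\xi^Y_{lt}, & I_{l,t+1}&=(1-\kappa_t)I_{lt}+X_{lt}+\xi^I_{lt},
\end{aligned}\tag{1}
$$

with $X_{lt},S_{lt},I_{lt}\ge0$ and $S_{lt}+I_{lt}\le N_l$. The transmission rate is $b_l\theta_t$, the reporting rate is $\rho_l\pi_t$, and $\kappa_t$ is the rate of recovery or death. All of these are unknown. Callaway and Li's baseline model has constant rates and complete reporting.

Three numbers summarize a location:

$$
g_l=b_lS_{l0}/N_l,\qquad j_l=b_lI_{l0}/N_l,\qquad y_l=\rho_lg_lI_{l0}.
$$

They measure transmissibility, true prevalence, and the level of reported cases. Let $m_{lt}=1-\kappa_t+\theta_tg_l$, the growth factor of infections before any further depletion of susceptibles.

For a starting point $(g,j)$, define the *noise-free path* by $s_0=z_0=1$ and

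$$
s_{t+1}=s_t(1-\theta_tjz_t),\qquad z_{t+1}=z_t(1-\kappa_t+\theta_tgs_t),\qquad f_t(g,j)=s_tz_t. \tag{2}
$$

Without shocks, $S_{lt}/S_{l0}$ and $I_{lt}/I_{l0}$ follow (2) from $(g_l,j_l)$, and reported cases equal $\bar Y_{lt}=\pi_t\theta_ty_lf_t(g_l,j_l)$.

Fix $L\ge2$ and put $\lambda=1-1/L$. Let $N$ and $K$ be reference values for the population and for active infections, and put $\epsilon=K/N$.

**Assumption 1 (Comparable Locations).** *The numbers $b_l$, $\theta_t$, $\rho_l$, $\pi_t$, $N_l/N$, $S_{l0}/N_l$, and $I_{l0}/K$ lie in $[1/L,L]$. Also, $\kappa_t\in[1/L,1]$ and $b_l\theta_t\le\lambda$.*

**Assumption 2 (Shocks).** *Each of $\xi^X_{lt},\xi^I_{lt},\xi^Y_{lt}$ is at most $\nu(I_{lt}+K)$ in absolute value.*

**Assumption 3 (Growth).** *$m_{lt}\le\lambda m_{0t}^2$ for all $l=0,\dots,J$ and $t\le T_0$.*

**Assumption 4 (Horizon).** *The treated location's noise-free path has $z_t\ge1/L$ for all $t\le T$.*

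The time effects can follow any path within the bounds of Assumption 1. For $l=0$, Assumption 3 says that the treated epidemic is growing before adoption. For donors, it says that the logarithmic growth rate is less than twice the treated location's, with some margin. Assumption 4 lets the horizon run through the peak, and through several waves, as long as the untreated epidemic has not fallen far below its starting level.

Assumption 2 allows overdispersion, small imported outbreaks, and small idiosyncratic changes in the rates. Its leading example is the *standard model*, in which locations are independent and, given the past:

- $X_{lt}$ is Poisson, truncated at $S_{lt}$;
- removals are Binomial$(I_{lt},\kappa_t)$;
- $Y_{lt}$ is Binomial$(X_{lt},\rho_l\pi_t)$, with $\rho_l\pi_t\le1$.

If $JT$ is polynomial in $N$, then Assumption 2 holds in the standard model with $\nu=K^{-1/2}\log^2N$, with probability tending to one (Appendix A.1).

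## 4 Synthetic Controls in SIRD Models

A synthetic control is a vector $w$ of nonnegative donor weights that sum to one. Its pre-treatment misfit and its error are

$$
\Delta(w)=\max_{t\le T_0}\Big|\sum_{l\ge1}w_lY_{lt}-Y_{0t}\Big|,\qquad
\mathcal E(w)=\max_{T_0<t\le T}\Big|\sum_{r=T_0+1}^{t}\Big(\sum_{l\ge1}w_lY_{lr}-Y_{0r}\Big)\Big|.
$$

Thus $\mathcal E(w)$ is the largest error in the estimated effect of the policy on cumulative reported cases. Let $\Delta_l$ be the misfit of donor $l$ alone. Let $\hat w$ minimize the sum of squared pre-treatment gaps over all synthetic controls.

### 4.1 What a Good Fit Implies

Write $u_l=g_l-g_0$ and $v_l=j_l-j_0$ for the differences between donor $l$ and the treated location.

**Proposition 1.** *There are constants $\ell,\epsilon_0,C>0$, depending only on $L$, with the following property. Suppose that Assumptions 1 and 3 hold, $T_0\ge\ell$, and $\epsilon\le\epsilon_0$. For any $p_1,\dots,p_J\ge0$, let*

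$$
\delta=\max_{t\le\ell}\Big|\sum_lp_lf_t(g_l,j_l)-f_t(g_0,j_0)\Big|.
$$

*Then*

$$
\Big|\sum_lp_l-1\Big|+\Big|\sum_lp_lu_l\Big|+\Big|\sum_lp_lv_l\Big|+\sum_lp_l(u_l^2+v_l^2)\le C\delta .
$$

All proofs are in Appendix B. The last term on the left is what distinguishes this result from its linear counterpart. In particular, an exact fit to the noise-free path is possible only if every donor with positive weight has the treated location's transmissibility and true prevalence. Neither quantity is observed, and the researcher does not need to estimate them.

### 4.2 The Error of a Synthetic Control

Define the remaining growth of the epidemic by

$$
G=\min\Big\{N/K,\ \prod_{t<T}\bar m_t\Big\},\qquad \bar m_t=\max\{1,\max_lm_{lt}\}.
$$

**Theorem 1.** *Let $\ell$ and $\epsilon_0$ be as in Proposition 1. There is a constant $C$, depending only on $L$, such that the following holds with $\Lambda=Ce^{C\sqrt T}$. Suppose that Assumptions 1–4 hold, $T_0\ge\ell$, $\epsilon\le\epsilon_0$, and $\nu\le1/\Lambda$. Then, for every synthetic control $w$:*

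*(i)* $\ \mathcal E(w)\le\Lambda\,G^3\,\big(\Delta(w)+\nu K\big).$

*(ii) If $\rho_lN_l/b_l$ is the same in all locations, then* $\ \mathcal E(w)\le\Lambda\,G^2\,\big(\Delta(w)+\nu K\big).$

*(iii) With no such restriction,* $\ \mathcal E(w)\le\Lambda\,G^2\,\big(\sum_lw_l\Delta_l+\nu K\big).$

Theorem 1 is deterministic. It holds for all weights at once, and its constants do not depend on the number of donors. The treated location, the donor pool, and the weights can therefore be chosen using fixed effects, past cases, or even future shocks.

At a fixed horizon, $\Lambda$ and $G$ are bounded. The error is then of the order of the misfit plus the noise, however early the policy is adopted. Part (ii) covers Callaway and Li's baseline model, with equal populations or per capita outcomes. Part (iii) gives an epidemic justification for penalizing pairwise discrepancies, as Abadie and L'Hour (2021) propose: doing so saves a full factor of $G$.

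An exponentially growing epidemic saturates after order $\log N$ periods. At such horizons $\Lambda=N^{o(1)}$ and $G\le N/K$. For $K=N^\alpha$, define

$$
r_1=\min\{1,\ N^{1-3\alpha/2}\},\qquad r_2=\min\{1,\ N^{2-5\alpha/2}\}.
$$

**Corollary 1.** *Consider the standard model under Assumptions 1, 3, and 4, with $L$ fixed. Let $K=N^\alpha$ with $0<\alpha<1$, $T_0\ge\ell$, $T=O(\log N)$, and $J\le N^{O(1)}$. With probability tending to one, every $w$ with $\Delta(w)\le K^{1/2}N^{o(1)}$ satisfies*

$$
\mathcal E(w)\le N^{1+o(1)}\,r_2 .
$$

*The rate $r_2$ can be replaced by $r_1$ under the condition in Theorem 1(ii), or if $\sum_lw_l\Delta_l\le K^{1/2}N^{o(1)}$.*

A full wave has order $N$ cases. A fit at the noise level therefore guarantees consistency over the wave when $\alpha>4/5$, or when $\alpha>2/3$ in the two special cases.

**Remark 1.** A good fit does not require an exact copy of the treated location. For fixed $T_0$ and $t\le T_0$, the ratio $\bar Y_{lt}/K$ is a polynomial with bounded coefficients in the type $(y_l/K,g_l,j_l/\epsilon)$. Suppose that the treated type is a convex combination of donor types within distance $h$ of it. Then Taylor's theorem and Lemma 2(a) below give $\Delta(\hat w)=O(K(h^2+\nu))$.

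**Remark 2.** With several treated locations or staggered adoption, Theorem 1 applies to each treated location separately, using donors that remain untreated through its horizon. Averaging the bounds gives a bound for the average effect on the treated.

## 5 Limits of Synthetic Controls

Our first converse concerns the estimator used in practice. It shows that the rates in Corollary 1 are attained even with a very favorable donor pool.

**Theorem 2.** *Fix $q\in\{1,2\}$, $\alpha\in(0,1)$, and $T_0\ge2$, and let $K=N^\alpha$. There is a sequence of standard models with three donors and $T=O(\log N)$ such that:*

- *Assumptions 1, 3, and 4 hold with an absolute constant $L$;*
- *one donor has exactly the parameters and initial state of the treated location;*
- *for $q=1$ all rates are common across locations, and for $q=2$ only the reporting rates differ;*
- *for some $c>0$,*

$$
\liminf_{N\to\infty}\ \mathrm P\big(\mathcal E(\hat w)\ge cNr_q\big)>0 .
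$$

The exact copy gives $\Delta(\hat w)=O_p(\sqrt K)$, so Corollary 1 applies to these models when $T_0\ge\ell$. The exponents in Corollary 1 are therefore exact, and the powers of $G$ in Theorem 1(i) and (ii) cannot be lowered.

The two results also separate synthetic controls from matching. Take $q=2$ and $2/3<\alpha<4/5$. Matching on the single best-fitting donor is consistent over the full wave, while the least squares synthetic control built from the same pool is not.

The second converse shows that three conditions behind Theorem 1 are needed.

**Theorem 3.** *Fix $\alpha\in(0,1)$, $T_0\ge2$, and $\eta>0$, and let $K=N^\alpha$. Each of the following occurs in some sequence of standard models that satisfies the assumptions, apart from the stated change, with $L$ not depending on $T_0$.*

*(i) Faster donors. Replace Assumption 3 by $m_{0t}\ge1.05$ and $m_{lt}\le(1+\eta)m_{0t}^2$. Then $\Delta(\hat w)=O_p(\sqrt K)$. Yet, for some $T=O(\log N)$ and with probability tending to one, the counterfactual post-treatment total is of order $N$, and the synthetic total is less than $\eta$ times as large.*

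*(ii) Negative weights. Some bounded weights that sum to one have $\Delta(w)=O_p(\sqrt K)$, yet $\mathcal E(w)\ge cK$ at $T=T_0+1$ with probability tending to one.*

*(iii) Location-specific removal rates. A single donor has $\Delta_l=o_p(K)$, yet its error is at least $cK$ at $T=T_0+2$ with probability tending to one.*

Part (i) holds for every $\alpha<1$ and every fixed window length, so waiting past the $N^{4/5}$ threshold does not repair it. It shows that the factor of two in Assumption 3 is exact. Part (ii) shows that the guarantee does not extend to regression weights, however well they fit.

## 6 Conclusion

Synthetic controls are compatible with the stochastic SIRD model, including versions with fixed effects in transmission and reporting. The weights must be nonnegative, and the donors must have outbreaks of comparable size that grow less than twice as fast as the treated one. Under these conditions, pre-treatment fit bounds the error at every horizon covered by Assumption 4. The bound is strong at short horizons. Over a full wave it is informative only for policies adopted after about $N^{4/5}$ infections, and requiring each donor to fit individually lowers this to $N^{2/3}$.

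The results have limits. We have not computed the constants, so the thresholds are orders of magnitude and do not give confidence intervals. The converses use fitting windows of arbitrary but fixed length. The target is reported cases, so it includes any effect of the policy on testing. Latent periods, large spillovers, and large location-specific changes in behavior are outside the model.

## Appendix A: More Details on the Model

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $L$ and may change from line to line. The symbol $\Lambda$ stands for $Ce^{C\sqrt T}$ with such a $C$. Assumption 1 gives $g_l\asymp1$, $j_l\asymp\epsilon$, and $y_l\asymp K$.

### A.1 Shocks in the Standard Model

Let $\sigma\ge1$ and condition on the past. If $I_{lt}=0$, all three shocks vanish. Otherwise the Poisson mean is at most $\min\{I_{lt},S_{lt}\}$, so truncation can only reduce the deviation from it. Bernstein's inequality gives $|\xi^X_{lt}|\le\sigma\sqrt{I_{lt}}$ except with probability $2e^{-\sigma/4}$.

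On that event $X_{lt}\le2\sigma I_{lt}$, and Hoeffding's inequality gives the same bound for each binomial shock. Now take $\sigma=\log^2N$, apply a union bound, and use $\sqrt{I}\le(I+K)/\sqrt K$. This gives Assumption 2 with $\nu=\sigma/\sqrt K$.

We also need a central limit theorem. Suppose that $K\to\infty$, $\epsilon\to0$, and the rates and the ratios in Assumption 1 converge. Over a fixed number of periods and locations, the vectors $(Y_l-\bar Y_l)/\sqrt K$ then converge jointly to independent centered Gaussian vectors with nonsingular covariances.

This follows by induction on $t$. The shocks are conditionally Poisson or binomial, with variances that converge in probability after division by $K$, and (1) is smooth in the state. The covariances are nonsingular because $Y_{lt}$ contains the new shock $\rho_l\pi_t\xi^X_{lt}+\xi^Y_{lt}$, whose conditional variance is of order $K$.

### A.2 Stability

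Along a location's noise-free path, $gs_t+jz_t$ starts at or below $b_l$ and falls by $\kappa_tjz_t$ in each period. Hence

$$
\theta_tjz_t\le\lambda,\qquad \sum_tjz_t\le L^2,\qquad c\le s_t\le1,\qquad z_t\le CG\quad(t\le T). \tag{A.1}
$$

The lower bound on $s_t$ uses $\log(1-x)\ge-Lx$ on $[0,\lambda]$. It follows that both multipliers in (2) lie in $[c,2]$.

**Lemma 1.** *Let $(s_t,z_t)$ be such a path, and let $\tilde s_t,\tilde z_t$ be complex sequences with $\tilde s_0=\tilde z_0=1$. Put $E_t=|\tilde s_t/s_t-1|$ and $F_t=|\tilde z_t/z_t-1|$. Suppose that, whenever $t<T$ and $E_t,F_t\le1/2$,*

$$
\tilde s_{t+1}=\tilde s_t(1-\theta_tj\tilde z_t+e_t),\qquad
\tilde z_{t+1}=\tilde z_t(1-\kappa_t+\theta_tg\tilde s_t+e_t'),\qquad |e_t|,|e_t'|\le\eta .
$$

*There is $\Lambda_0=Ce^{C\sqrt T}$ such that, if $\eta\le1/\Lambda_0$, then $E_t+F_t\le\Lambda_0\eta/2$ for all $t\le T$.*

*Proof.* While $E_t,F_t\le1/2$, dividing the two recursions by (2) gives

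$$
E_{t+1}\le E_t+C(jz_tF_t+\eta),\qquad F_{t+1}\le F_t+C(E_t+\eta).
$$

So $H_t=E_t+F_t/\sqrt T$ satisfies $H_{t+1}\le(1+C\sqrt T\,jz_t+C/\sqrt T)H_t+C\eta$. By (A.1), the product of these multipliers over $t<T$ is at most $e^{C\sqrt T}$. Thus $E_t+F_t\le CT^{3/2}e^{C\sqrt T}\eta$. For a suitable $\Lambda_0$ this is at most $\Lambda_0\eta/2\le1/2$, which closes the induction. ∎

**Lemma 2.** *Suppose that Assumptions 1 and 2 hold, $K\le N$, and $\nu\le1/\Lambda$ for a sufficiently large $\Lambda$.*

*(a) If location $l$'s noise-free path has $z_t\ge c_0$ for $t\le T$, then $|Y_{lt}-\bar Y_{lt}|\le\Lambda\nu\bar Y_{lt}$, with constants that also depend on $c_0$. In particular, over any fixed window, $|Y_{lt}-\bar Y_{lt}|=O(\nu K)$ for every location.*

*(b) Suppose also that Assumption 4 holds. Let $\hat f_{lt}=Y_{lt}/(\pi_t\theta_ty_l)$ and $\varrho_l=|u_l|+G|v_l|$. Evaluate $f_t$ and its derivatives at $(g_0,j_0)$. Then $f_t\le CG$, $|\partial_gf_t|\le\Lambda G$, and $|\partial_jf_t|\le\Lambda G^2$. Moreover, for every $l\ge0$ and $t\le T$,*

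$$
|\hat f_{lt}-f_t|\le\Lambda G(\varrho_l+\nu),\qquad
|\hat f_{lt}-f_t-u_l\partial_gf_t-v_l\partial_jf_t|\le\Lambda G(\varrho_l^2+\nu).
$$

*Proof.* (a) Apply Lemma 1 to $\tilde s_t=S_{lt}/S_{l0}$ and $\tilde z_t=I_{lt}/I_{l0}$. The errors are $e_t=-\xi^X_{lt}/S_{lt}$ and $e_t'=(\xi^X_{lt}+\xi^I_{lt})/I_{lt}$. While $E_t,F_t\le1/2$, we have $S_{lt}\ge cN$ and $cK\le I_{lt}\le LN$, so both errors are $O(\nu)$.

Next,

$$
Y_{lt}=\bar Y_{lt}\,(\tilde s_t/s_t)(\tilde z_t/z_t)+\rho_l\pi_t\xi^X_{lt}+\xi^Y_{lt},
$$

and $\bar Y_{lt}\asymp I_{lt}\ge cK$. This proves the first claim. For the second, replace $T$ by the window length and use $c^t\le z_t\le2^t$.

(b) Start (2) from $(g_0+u,j_0+v)$ with $u,v$ complex. Relative to the treated path, the errors in Lemma 1 are $e_t=-\theta_tv\tilde z_t$ and $e'_t=\theta_tu\tilde s_t$. By (A.1), both are at most $C(|u|+G|v|)$.

Hence, on the set $|u|+G|v|\le R:=c/\Lambda_0$, the polynomial $f_t$ is bounded by $CG$, and $|\tilde z_t|\ge1/(2L)$. Cauchy's estimates give the bounds on the derivatives. If $\varrho_l\le R/2$, they also bound the Taylor remainders of orders one and two by $CG\varrho_l/R$ and $CG(\varrho_l/R)^2$. For these locations, part (a) applies and gives $|\hat f_{lt}-f_t(g_l,j_l)|\le\Lambda G\nu$. This proves both inequalities when $\varrho_l\le R/2$.

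Now let $\varrho_l>R/2$. Since $S_{lt}\le S_{l0}$, the model gives $I_{l,t+1}\le(m_{lt}+2\nu)I_{lt}+2\nu K$. Together with $\nu T\le1$ and $I_{lt}\le LN$, this yields $I_{lt}\le CKG$, and so $|\hat f_{lt}|\le CG$. The linear terms are at most $CG\varrho_l/R$. Both inequalities follow because $2\varrho_l/R>1$. ∎

### A.3 A Benchmark Wave

The examples use the standard model with $K=N^\alpha$, $N_l=N$, and $\pi_t=1$. Unless stated otherwise, $\theta_t=1$ and $\kappa_t=1/10$. Put $g=1/5$ and $m=11/10$. In the examples, constants other than $L$ may also depend on $T_0$, $\alpha$, and $\eta$.

We specify a location by $(g_l,j_l)$ and the scale $n_l=\rho_lN/b_l\le N$, so that $y_l=n_lg_lj_l$. To realize these values, give all locations the same integer $S_{l0}=N-O(K)$. Set $b_l=g_lN/S_{l0}$ and $\rho_l=n_lb_l/N$, and round $j_lN/b_l$ to get $I_{l0}$. Rounding changes $j_l$ by a relative amount $O(1/K)$, and changes $\bar Y_{lt}$ by $O(1)$ for fixed $t$.

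For the noise-free path from $(g,j)$ with $j\asymp\epsilon$, write $x_t=gjs_tz_t$ and $\mathcal C_t=\sum_{r\le t}x_r$.

**Lemma 3.** *There are dates $t_1\le t_2=O(\log N)$, with $t_1\to\infty$, such that the following hold for each fixed integer $k\ge0$ and large $N$.*

*(a) $x_{t_1}\ge c$ and $x_{t_1+1}\le(m-1/20)x_{t_1}$.*

*(b) $\mathcal C_{t_2}\ge c$ and $\mathcal C_{t_2+k}=\mathcal C_{t_2}+o(1)$.*

*(c) Suppose that location $l$ starts from $\big(g+O(\epsilon),\ m^kj(1+O(\epsilon+1/K))\big)$. Then, uniformly in $t\le t_2$, its noise-free path has $z_t\ge1/(2m^k)$ and $\sum_{r\le t}\bar Y_{lr}=n_l(\mathcal C_{t+k}+o(1))$.*

*Proof.* Let $t_1$ be the first date with $s_t\le3/4$. Before $t_1$, the sequence $z_t$ grows by a factor between $1.05$ and $m$ in each period. Since $jz_t$ is bounded, $t_1=O(\log N)$. Also,

$$
1/4\le1-s_{t_1}=\sum_{t<t_1}s_tjz_t\le20\,jz_{t_1}.
$$

So $t_1\to\infty$ and $x_{t_1}\ge c$. At $t_1$ the growth factor of $z_t$ is at most $1.05$, which proves (a).

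Because $\sum_tx_t$ is bounded, some $t_2\in[t_1,t_1+\sqrt{\log N}]$ has $x_{t_2}=o(1)$. Since $x_{t+1}\le mx_t$, part (b) follows.

For $t_1\le t\le t_2+k$ we have $jz_t\ge0.9^{2\sqrt{\log N}}/80$, which is much larger than $j$. Thus $z_t\ge1$ for all $t\le t_2+k$. The path restarted at date $k$ begins from $(gs_k,jz_k)=(g+O(\epsilon),m^kj(1+O(\epsilon)))$. Compare location $l$ with this restarted path using Lemma 1. By (A.1) the errors are $O(\epsilon+1/K)$, while $\Lambda_0=N^{o(1)}$. The two paths therefore agree up to a factor $1+o(1)$, which proves (c). ∎

For a location as in (c), Lemma 2(a) gives, with probability tending to one,

$$
\sum_{r\le t_2}|Y_{lr}-\bar Y_{lr}|\le N^{1+o(1)}K^{-1/2}. \tag{A.2}
$$

## Appendix B: Proofs

### Proof of Proposition 1

Write $g=g_0$, $m_t=m_{0t}$, and $P_t=\prod_{r<t}m_r$. Assumption 3 gives $1/\lambda\le m_t\le2$. For a function $\phi(u,v)$, let $\langle\phi\rangle=\sum_lp_l\phi(u_l,v_l)$. Define

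$$
U=\langle u^2\rangle,\quad \Gamma=\langle uv\rangle,\quad H=\langle v^2\rangle,\quad M=\langle v\rangle,\quad \mathcal D=U+H,\quad \bar\delta=\delta+\epsilon\mathcal D .
$$

In this proof, $c$ and $C$ do not depend on $t$ or $\ell$, while the constants in $O(\cdot)$ may depend on $\ell$. We choose $\ell$ in Step 5, and $\epsilon_0$ after it. Since $u_l=O(1)$ and $v_l=O(\epsilon)$, every monomial $\phi$ of degree at least two has $\langle\phi\rangle=O(\mathcal D)$. If its degree is at least three and it contains $v$, then $\langle\phi\rangle=O(\epsilon\mathcal D)$.

*Step 1: An identity.* Run (2) from $(g+u,v)$, treating $u$ and $v$ as variables. Define the polynomials

$$
R_t=s_tz_t/P_t,\qquad a_t=(g+u)s_t-g,\qquad d_t=a_t-vz_{t+1}.
$$

The recursion becomes

$$
a_{t+1}=a_t-\theta_tvz_t(g+a_t),\qquad z_{t+1}=z_t(m_t+\theta_ta_t),
$$

$$
R_{t+1}=R_t(1-\theta_tvz_t)\Big(1+\frac{\theta_ta_t}{m_t}\Big)=R_t\Big(1+\frac{\theta_td_t}{m_t}\Big).
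$$

In particular, $R_td_t=(m_t/\theta_t)(R_{t+1}-R_t)$. Next, $d_t-d_{t+1}=vh_t$, where

$$
h_t=\theta_tz_t(g+a_t)+z_{t+1}(m_{t+1}-1+\theta_{t+1}a_{t+1}).
$$

Substituting $d_{t+1}=d_t-vh_t$ gives

$$
\Psi_t:=\frac{m_t}{\theta_t}\big(R_{t+1}d_{t+1}-R_td_t\big)=R_td_t^2-\frac{m_t}{\theta_t}\,v\,R_{t+1}h_t . \tag{B.1}
$$

Thus $1,d_0,\Psi_0,\dots,\Psi_{t-2}$ span the same space as $R_0,\dots,R_t$.

*Step 2: Low-order coefficients.* The linear parts of $a_t$ and $d_t$ are $u-Q_tv$ and $u-\Theta_tv$, where

$$
Q_t=g\sum_{r<t}\theta_rP_r,\qquad \Theta_t=Q_t+P_{t+1}.
$$

Since $P_r\le\lambda^{t-r}P_t$ for $r\le t$, we have $0\le Q_t\le CP_t$ and $P_t\le\Theta_t\le CP_t$.

Consider polynomials $\phi$ that are positive at the origin and satisfy there

$$
0\le\partial_u\log\phi\le C(t+1),\qquad 0\le-\partial_v\log\phi\le CP_t .
$$

Sums and products of a bounded number of such polynomials have the same property, with a larger $C$. The polynomials $g+a_t$ and $m_{t+1}-1+\theta_{t+1}a_{t+1}$ have it, because $g\ge c$ and $m_{t+1}-1\ge1/L$. So does $z_t$, for which the two quantities are $\sum_{r<t}\theta_r/m_r$ and $\sum_{r<t}\theta_rQ_r/m_r$, and likewise $z_{t+1}$. Hence $h_t$ has the property.

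For $R_{t+1}$ the two quantities are $\sum_{r\le t}\theta_r/m_r$ and $\sum_{r\le t}\theta_r\Theta_r/m_r$, and the second is at least $cP_t$. Therefore

$$
\frac{m_t}{\theta_t}R_{t+1}h_t=\gamma_t\big(1+A_tu-B_tv+\text{terms of degree}\ge2\big), \tag{B.2}
$$

where $0\le A_t\le C(t+1)$, $cP_t\le B_t\le CP_t$, and

$$
\gamma_t=\frac{m_t}{\theta_t}P_t\big[\theta_tg+m_t(m_{t+1}-1)\big]\in[cP_t,CP_t]. \tag{B.3}
$$

*Step 3: Using the fit.* Since $f_0=1$, we have $|\sum_lp_l-1|\le\delta$. It follows that $\langle f_t(g+u,j_0+v)-f_t(g,j_0)\rangle=O(\delta)$ for $t\le\ell$. The polynomial inside the brackets has no constant term, and its coefficients differ from those of $P_t(R_t-1)$ by $O(\epsilon)$. Hence

$$
\langle R_t-1\rangle=O\big(\delta+\epsilon(|\langle u\rangle|+|M|+\mathcal D)\big).
$$

The same bound holds for $\langle d_0\rangle$ and $\langle R_1d_1\rangle$. Their linear parts are $u-\Theta_0v$ and $u-\Theta_1v$, and $\Theta_1-\Theta_0=\theta_0g+m_0(m_1-1)\ge c$. Solving these two equations gives, for small $\epsilon$,

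$$
|\langle u\rangle|+|M|=O(\delta+\mathcal D). \tag{B.4}
$$

Consequently $\langle R_t-1\rangle=O(\bar\delta)$ for $t\le\ell$, and $\langle\Psi_t\rangle=O(\bar\delta)$ for $t\le\ell-2$. With $V_t=\langle R_td_t^2\rangle$, equations (B.1) and (B.2) now give

$$
M+A_t\Gamma-B_tH=V_t/\gamma_t+O(\bar\delta),\qquad 0\le t\le\ell-2. \tag{B.5}
$$

*Step 4: Bounds on $V_t$.* Assumption 3 gives

$$
0<R_t(u_l,0)=\prod_{r<t}\frac{m_{lr}}{m_r}\le\lambda^tP_t .
$$

The product is at least $(c/2)^t$, and $v_l=O(\epsilon)$. So $R_t(u_l,v_l)>0$ for small $\epsilon$. Because the weights are nonnegative, $V_t\ge0$.

Also, $R_td_t^2$ equals $R_t(u,0)u^2-2\Theta_tuv+\Theta_t^2v^2$ plus terms of degree at least three that contain $v$. Hence

$$
V_0\ge U-C|\Gamma|-O(\bar\delta),\qquad
0\le V_t\le\lambda^tP_tU+CP_t|\Gamma|+CP_t^2H+O(\bar\delta). \tag{B.6}
$$

*Step 5: Comparing three dates.* At $t=0$, equations (B.5) and (B.6) give

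$$
M\ge c_1U-C|\Gamma|-O(\bar\delta)
$$

for a constant $c_1>0$. At a general date they give

$$
M\le C\lambda^tU+C(t+1)|\Gamma|+C2^tH+O(\bar\delta).
$$

Choose $t'$, depending only on $L$, with $C\lambda^{t'}\le c_1/2$. Combining the two bounds yields $U\le C_1(|\Gamma|+H)+O(\bar\delta)$. Since $|\Gamma|\le U/(2C_1)+C_1H/2$, we obtain $U\le C_2H+O(\bar\delta)$. The bound on $|\Gamma|$ and the upper bound on $M$ at $t'$ then give

$$
\max\{U,\ |\Gamma|,\ M\}\le C_3H+O(\bar\delta).
$$

The constants $C_1,C_2,C_3$ depend only on $L$. Finally, use $V_t\ge0$ in (B.5):

$$
c\lambda^{-t}H\le B_tH\le M+A_t|\Gamma|+O(\bar\delta)\le C_4(t+1)H+O(\bar\delta).
$$

Choose $t''$, depending only on $L$, with $c\lambda^{-t''}\ge C_4(t''+1)+1$. Set $\ell=\max\{t',t''\}+2$. Then $H=O(\bar\delta)$, and so $\mathcal D=O(\delta+\epsilon\mathcal D)$. For small enough $\epsilon_0$ this gives $\mathcal D=O(\delta)$. Equation (B.4) completes the proof. ∎

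### Proof of Theorem 1

Put $p_l=w_ly_l/y_0$, so that $p_l\asymp w_l$. Define $\delta$ and $\langle\cdot\rangle$ as above. Lemma 2(a), applied on periods $0,\dots,\ell$, gives $\delta\le C(\Delta(w)/K+\nu)$.

The gap in period $t$ is $\pi_t\theta_ty_0(\sum_lp_l\hat f_{lt}-\hat f_{0t})$. Apply the second inequality of Lemma 2(b) to each location and sum over $t$, absorbing the factor $T$ into $\Lambda$. This gives

$$
\mathcal E(w)\le\Lambda KG\Big(|\langle1\rangle-1|+|\langle u\rangle|+G|\langle v\rangle|+\langle u^2\rangle+G^2\langle v^2\rangle+\nu\Big). \tag{B.7}
$$

*(i)* By Proposition 1, the bracket is at most $CG^2\delta+\nu$.

*(ii)* The condition implies $y_l/y_0=g_lj_l/(g_0j_0)$. Let

$$
\omega_l=\frac{y_l}{y_0}-1=\frac{u_l}{g_0}+\frac{v_l}{j_0}+\frac{u_lv_l}{g_0j_0}.
$$

Proposition 1 gives $\sum_lp_l\omega_l=O(\delta/\epsilon)$. Because the $w_l$ sum to one, $\sum_lw_l\omega_l=\sum_lp_l-1=O(\delta)$. Subtracting gives $\sum_lw_l\omega_l^2=O(\delta/\epsilon)$.

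Since $v_l=(j_0/g_l)(g_0\omega_l-u_l)$, it follows that $\langle v^2\rangle\le C\epsilon\delta$. As $G\epsilon\le1$, the bracket in (B.7) is at most $CG\delta+\nu$.

*(iii)* Put all the weight on one donor $l$. Then $p_l\asymp1$, and Proposition 1 gives $|p_l-1|+|u_l|+|v_l|\le C(\Delta_l/K+\nu)$. By the first inequality of Lemma 2(b), this donor's error is at most $\Lambda G^2(\Delta_l+\nu K)$. The claim follows because $\mathcal E$ is convex in $w$. ∎

### Proof of Corollary 1

Apply Theorem 1 with $\nu=K^{-1/2}\log^2N$, $\Lambda=N^{o(1)}$, and $G\le N/K$. In the standard model, cumulative cases never exceed the population, so we also have $\mathcal E(w)\le LN$. ∎

### Proof of Theorem 2

Use the benchmark of Appendix A.3 with $j=\epsilon$ and $T=t_2$. Donor $k\in\{0,1,2\}$ starts from $(g,m^k\epsilon)$. Its scale is $N$ if $q=1$, and $Nm^{-k}$ if $q=2$. The treated location has the same parameters and initial state as donor $k=1$. The assumptions hold with an absolute constant $L$, using Lemma 3(c) for Assumption 4.

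Write $Y^{(k)}$ for the donors' series, and define

$$
D_1=Y^{(2)}-Y^{(1)},\qquad D_2=Y^{(2)}-(1+m)Y^{(1)}+mY^{(0)}.
$$

Every synthetic control has the form $Y^{(1)}+\tau D_1+\varsigma D_2$. The pair $(\tau,\varsigma)=(0,r_q/3)$ corresponds to nonnegative weights.

*Step 1: The pre-treatment window.* In Steps 1 and 2, all series are restricted to $t\le T_0$. Expand $(f_t(g,j))_{t\le T_0}=\sum_ij^i\phi_i$. We have

$$
f_0=1,\qquad f_1=m(1-j),\qquad f_2=m(1-j)(1-mj)(m-gj).
$$

These have degrees $0$, $1$, and $3$ in $j$, and the coefficient of $j^2$ in $f_2$ is nonzero. So $\phi_0,\phi_1,\phi_2$ are linearly independent.

Up to rounding, $\bar Y^{(k)}=Kg\sum_i\epsilon^i\,m^{k(i+2-q)}\phi_i$. With $x=m^{i+2-q}$, the $i$th term enters $D_1$ with multiplier $x(x-1)$ and enters $D_2$ with multiplier $(x-1)(x-m)$. The leading noise-free terms of $D_1$ and $D_2$ are therefore nonzero multiples of $K\epsilon^{q-1}\phi_{q-1}$ and $K\epsilon^q\phi_q$.

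Let $k_1=\max\{\sqrt K,K\epsilon^{q-1}\}$ and $k_2=\max\{\sqrt K,K\epsilon^q\}$. Then $k_1\ge k_2$ and $\sqrt K/k_2=r_q$. By Appendix A.1, the pair $(D_1/k_1,D_2/k_2)$ converges in distribution. Its limit is almost surely linearly independent, for the following reasons.

- If $k_2/\sqrt K\to\infty$, the limit consists of nonzero multiples of $\phi_{q-1}$ and $\phi_q$.
- Otherwise, the first vector is almost surely nonzero. The second has a density given the first, because it contains the independent noise in $Y^{(0)}$.

*Step 2: The estimated weights.* The normalized residual

$$
Z=\big(Y_0-Y^{(1)}-(r_q/3)D_2\big)/\sqrt K
$$

converges jointly with this pair. Given the donors' limits, its limit is a nonsingular Gaussian vector, because of the independent noise in $Y_0$.

Hence there is $c_1>0$ such that, for every $\eta>0$, the following event has probability bounded away from zero for large $N$: the smallest singular value of $(D_1/k_1,D_2/k_2)$ exceeds $c_1$, and $\|Z\|<\eta$.

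On this event, the least squares residual is at most $\eta\sqrt K$. The triangle inequality gives $\|\hat\tau D_1+(\hat\varsigma-r_q/3)D_2\|\le2\eta\sqrt K$, and therefore

$$
|\hat\tau|\le2\eta r_q/c_1,\qquad|\hat\varsigma-r_q/3|\le2\eta r_q/c_1. \tag{B.8}
$$

*Step 3: The post-treatment error.* Let $\Sigma_t$ denote summation over periods $T_0+1,\dots,t$. The cumulative error is

$$
\Sigma_t(Y^{(1)}-Y_0)+\hat\tau\,\Sigma_tD_1+\hat\varsigma\,\Sigma_tD_2 .
$$

The two series in the first term have the same noise-free path. By (A.2), that term is at most $N^{1+o(1)}K^{-1/2}=o(Nr_q)$ with probability tending to one. Also, $|\Sigma_tD_1|\le N$.

For the last term, use Lemma 3, (A.2), and the fact that pre-treatment cases are $O_p(K)$. If $q=1$, take $t=t_1-1$. Then

$$
\Sigma_tD_2=N\big(x_{t_1+1}-mx_{t_1}+o_p(1)\big).
$$

If $q=2$, take $t=t_2$. Then

$$
\Sigma_tD_2=N\big((m^{-1}-1)(m^{-1}-m)\,\mathcal C_{t_2}+o_p(1)\big).
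$$

In both cases $|\Sigma_tD_2|\ge cN$ with probability tending to one, and $c$ does not depend on $\eta$. Taking $\eta$ small in (B.8) proves the theorem. ∎

### Proof of Theorem 3

*(i)* Fix an integer $k\ge1$ such that $a=m^k$ exceeds $1/\eta$. The treated location starts from $(g,\epsilon)$ and has scale $N$. There are $T_0$ donors:

- donor $1$ starts from $(g+\epsilon\zeta,\,a\epsilon)$ and receives $p_1=1+\epsilon\chi$;
- donor $l\in\{2,\dots,T_0\}$ starts from $(g+u_l,\,\epsilon)$ and receives $p_l=\epsilon\mu_l$.

We choose these numbers and the time effects so that

$$
\sum_lp_lf_t(g_l,j_l)=f_t(g,\epsilon),\qquad t=0,\dots,T_0. \tag{B.9}
$$

Subtract the right side of (B.9) and divide by $\epsilon P_t$. The result is a polynomial in $(\epsilon,\chi,\zeta,\mu)$. At $\epsilon=0$ it equals $\mathcal LR_t$, where $R_t$ is as in the proof of Proposition 1 and

$$
\mathcal L\phi=\chi\,\phi(0,0)+\zeta\,\partial_u\phi(0,0)+(a-1)\,\partial_v\phi(0,0)+\sum_{l\ge2}\mu_l\,\phi(u_l,0).
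$$

Identity (B.1) does not use Assumption 3. So $\mathcal L$ vanishes on $R_0,\dots,R_{T_0}$ exactly when it vanishes on $1$, $d_0$, and $\Psi_0,\dots,\Psi_{T_0-2}$. The first two conditions can always be met by choosing $\chi$ and $\zeta$. By (B.1) and the formula for $\gamma_t$ in (B.3), the remaining conditions are

$$
\sum_{l\ge2}\mu_lu_l^2\prod_{r<t}\frac{m_r+\theta_ru_l}{m_r^2}
=(a-1)\frac{m_t}{\theta_t}\big[\theta_tg+m_t(m_{t+1}-1)\big],\qquad t\le T_0-2, \tag{B.10}
$$

where $m_t=0.9+\theta_tg$.

Set $\theta_0=1$. Then (B.10) determines $\theta_1,\dots,\theta_{T_0-1}$ recursively. Let $u^*=m^2-m$, and give all the $\mu_l$ the common positive value that satisfies

$$
\sum_l\mu_l\,u^{*2}=(a-1)\,m\,[g+m(m-1)].
$$

If every $u_l$ equals $u^*$, the solution of (B.10) is $\theta_t\equiv1$, and the fast donors have growth factor exactly $m^2$. The solution is continuous in the $u_l$ near this point. We can therefore take the $u_l$ distinct and close enough to $u^*$ that all $\theta_t$ are near $1$ and the growth conditions in the statement hold. Set $\theta_t=1$ for $t\ge T_0$.

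At $\epsilon=0$, the Jacobian of the system with respect to $(\chi,\zeta,\mu)$ has rows

$$
\big(R_t(0,0),\ \partial_uR_t(0,0),\ R_t(u_2,0),\dots,R_t(u_{T_0},0)\big).
$$

The polynomial $R_t(\cdot,0)$ has degree exactly $t$, so the Jacobian is nonsingular by uniqueness of Hermite interpolation. The implicit function theorem now solves (B.9) for all small $\epsilon$, with $\chi,\zeta,\mu$ bounded and every $\mu_l>0$.

Give all donors the scale $n=N\sum_lp_l\,g\epsilon/(g_lj_l)$, so that $n/N\to1/a$. The weights $w_l=p_ly_0/y_l$ are then nonnegative and sum to one, with $w_1\to1$. By (B.9) and Appendix A.1, $\Delta(w)=O_p(\sqrt K)$, and hence $\Delta(\hat w)=O_p(\sqrt K)$.

The donors' pre-treatment vectors, divided by $K$, converge in probability to nonzero multiples of $(\theta_tP_tR_t(u,0))_{t\le T_0}$ at the distinct points $u=0,u_2,\dots,u_{T_0}$. These vectors are linearly independent. Therefore $\hat w-w=O_p(K^{-1/2})$, and $\hat w_1\to1$ in probability.

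From date $T_0$ on, the rates are those of the benchmark. Apply Lemma 3(c) from that date with $j=P_{T_0}\epsilon$, using shift $0$ for the treated location and shift $k$ for donor $1$. Let $T=T_0+t_2$. By Lemma 3(b) and Lemma 2(a), their post-treatment totals are $N(\mathcal C_{t_2}+o_p(1))$ and $n(\mathcal C_{t_2}+o_p(1))$. The other donors have total weight $o_p(1)$ and at most $N$ cases each. So the ratio of the synthetic total to the true total converges in probability to $1/a<\eta$.

*(ii)* Use the benchmark rates. The treated location starts from $(g,\epsilon)$. Donors $l=1,\dots,T_0+1$ start from $(g+u_l,\epsilon)$, with distinct $u_l\in(0,1/20)$. Choose the scales so that $y_l=y_0$. Assumption 3 holds with an absolute constant $L$.

Since $f_t(g+u,0)=(m+u)^t$, the system

$$
\sum_lw_lf_t(g_l,\epsilon)=f_t(g,\epsilon),\qquad t\le T_0,
$$

converges to a nonsingular Vandermonde system. Its solution converges to the Lagrange weights for evaluation at $u=0$. The equation for $t=0$ says that the weights sum to one, and Appendix A.1 gives $\Delta(w)=O_p(\sqrt K)$.

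The Lagrange error for the monic polynomial $(m+u)^{T_0+1}$ has absolute value $\prod_lu_l>0$. The gap in period $T_0+1$ is therefore of exact order $K$ with probability tending to one.

*(iii)* Give the treated location removal rate $0.1$ and $g_0=0.2$. Give one donor removal rate $0.2$ and $g_1=0.3$. Let $j_1=j_0=\epsilon$ and $y_1=y_0$. Set $\theta_t=1$ for $t\le T_0$ and $\theta_t=1/2$ afterwards.

Both growth factors equal $1.1$ through period $T_0$. So the two series differ by $o_p(K)$ through period $T_0+1$. The next growth factors are $1$ and $0.95$, which produces a gap of exact order $K$ in period $T_0+2$. ∎
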